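# Hurwitz numbers for real functions with one pole in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itenberg and Zvonkine found a signed count of real polynomials that is independent of the order of the real branch points. We prove an invariance theorem of this kind for real meromorphic functions with one pole on curves of arbitrary genus. The same integers count, with signs, dividing coverings of the affine line whose profile at infinity is not prescribed. We give a closed formula for the invariants, decide when their generating series vanish, and find their asymptotics. If the even parts within each profile are equal, the invariants are lower bounds for the number of real functions with the prescribed profiles. When the series does not vanish, these bounds are sharp up to a polynomial factor.

## 1. Introduction

### 1.1. Counting functions with one pole

A polynomial of degree $n$ is a function with a single pole on a curve of genus $0$. Over $\mathbb C$, counting such functions in any genus, with prescribed ramification, amounts to counting factorizations of an $n$-cycle. This problem is solved in [12], and the answer depends only on the ramification profiles.

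The number of real solutions depends also on the order of the branch points on $\mathbb R$. It can be computed by means of characters [1] or tropical curves [11]. Itenberg and Zvonkine [9] showed that, for polynomials, a suitable sign removes the dependence on the order. They left open the extension to other coverings.

El Hilany and Rau [5] treated rational functions with one additional simple pole. In positive genus, the signed counts of Georgieva–Ionel [7] and Guidoni [8] concern non-real branch points. The counts of Kazarian–Lando–Natanzon [10] concern simple finite branch points, for which the question of order does not arise. Lower bounds without a signed count are known for double Hurwitz numbers [13], also in the presence of triple points [3].

Here we construct invariants in every genus, with any number of real branch points and with ramification of any order.

### 1.2. The $s$-numbers

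Fix integers $n,k\ge1$ and $g\ge0$, distinct real numbers $w_1,\dots,w_k$, and partitions $\Lambda=(\Lambda_1,\dots,\Lambda_k)$ of $n$ with
$$\sum_{i=1}^k\bigl(n-l(\Lambda_i)\bigr)=n-1+2g. \tag{1}$$
Here $l$ denotes the number of parts.

**Definition 1.1.** A *real covering* is a finite ramified covering $f:C\to\mathbb C$, unramified outside $w_1,\dots,w_k$, with an antiholomorphic involution $c$ of $C$ such that $f\circ c=\bar f$. The punctures of $C$ are its *poles*. The compact components of the fixed locus $\mathbb RC$ are *ovals*, and the others are *lines*.

The covering is *normalized* if $C$ is connected and has exactly one line, oriented so that $f\to+\infty$ in the positive direction. It is *dividing* if $C\setminus\mathbb RC$ is disconnected. Coverings are considered up to isomorphisms preserving all these data.

A normalized covering of type $\Lambda$ with one pole has genus $g$. For $g=0$ it is the same thing as a real polynomial $z^n+a_2z^{n-2}+\dots+a_n$.

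**Definition 1.2.** Let $K$ be an oriented line, or an oval with a chosen orientation and starting point. A *disorder* of $K$ is a pair of its points over the same $w_i$, both of odd ramification order, such that the earlier point has the greater order. Let $d(K)$ be the number of disorders plus the number of local maxima of $f|_K$.

For a line put $\varepsilon(K)=(-1)^{d(K)}$. For an oval put $\varepsilon(K)=0$ if, for some $i$ and some odd $e$, it contains an odd number of points of order $e$ over $w_i$. Otherwise put $\varepsilon(K)=-(-1)^{d(K)}$. The *sign* of $f$ is $\varepsilon(f)=\prod_K\varepsilon(K)$.

The choices made on an oval do not matter. Indeed, if every letter of a word occurs an even number of times, then cyclic shifts and reversal preserve the parity of the number of inversions.

**Definition 1.3.** Draw a vertical line in $\mathbb C$ between each two neighboring points $w_i$. A *seam* is a pair of distinct conjugate components of the preimage of one of these lines. To *twist* a seam is to cut $C$ along both components and reglue crosswise. For a normalized covering with $o$ ovals and Euler characteristic $1-2g$, put
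$$\nu(f)=2^{\,g-o}\cdot\bigl(\text{proportion of the sets of seams whose twisting gives one pole}\bigr).$$

We shall see that $\nu(f)\ge1$, with equality whenever $g-o\le1$. In particular, $\nu=1$ for polynomials and for elliptic functions.

**Definition 1.4.** Introduce variables $p_{i,e}$ for $1\le i\le k$ and $e\ge1$, and put
$$p_\Lambda=\prod_i\prod_{e\in\Lambda_i}p_{i,e},\qquad 
t_{i,e}=p_{i,e}^2+2\sum_{\substack{a<b\text{ even}\\a+b=2e}}p_{i,a}p_{i,b}.$$
Assign $p_{i,e}$ to each real point of order $e$ over $w_i$, and $t_{i,e}$ to each conjugate pair of such points. The *multiplicity* $\mu_\Lambda(f)$ is the coefficient of $p_\Lambda$ in the product of these factors.

A covering of type $\Lambda$ has multiplicity $1$. The other coverings of nonzero multiplicity have types obtained from $\Lambda$ by replacing some pairs of different even parts by two copies of their mean.

Call a partition *unmixed* if its even parts, if any, are all equal. Examples are $(e,1,\dots,1)$ for any $e$, and all partitions with parts at most $3$. If all the $\Lambda_i$ are unmixed, only coverings of type $\Lambda$ have nonzero multiplicity.

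**Theorem 1 (the invariance theorem).** *The sum*
$$s_g(\Lambda)=\sum_f\frac{\varepsilon(f)\,\mu_\Lambda(f)}{\nu(f)}$$
*over the normalized real coverings with one pole is an integer independent of $w_1,\dots,w_k$ and of their order. If the $\Lambda_i$ are unmixed, there are at least $|s_g(\Lambda)|$ normalized real functions of genus $g$ and type $\Lambda$ with one pole.*

The denominators disappear if the profile at infinity is left free.

**Theorem 2.** *For every position of $w_1,\dots,w_k$ we have*
$$s_g(\Lambda)=\sum_f\varepsilon(f)\,\mu_\Lambda(f),$$
*where the sum is over the normalized dividing coverings with any number of poles.*

**Example 1.5.** Consider elliptic functions of degree $4$ with profiles $(4)$, $(2,1,1)$, $(2,1,1)$. If the point of type $(4)$ is the lowest, there are six normalized functions with one pole. Four of them have an oval and sign $+1$, and two have no oval and sign $-1$. In each of the other two positions there are two functions, both of sign $+1$. Thus $s_1=2$, and the bound is attained.

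**Remark 1.6.** For $g=0$ and unmixed profiles, our sign is that of [9] up to a factor depending only on $\Lambda$. Indeed, a real point of even order is a maximum exactly when an odd number of points of odd order follow it in its fiber. Hence the two signs differ by $(-1)^j$, where $j$ counts the pairs formed by an even part and a larger odd part of the same $\Lambda_i$.

### 1.3. Generating series

Put
$$\beta_i(x)=\sum_{e\text{ even}}p_{i,e}x^{e/2-1},\qquad 
\eta_i(x)=\sum_{e\text{ odd}}p_{i,e}x^{(e-1)/2},\qquad 
V_i(x)=\sum_{e\ge1}t_{i,e}\frac{x^e}{e},$$
$$A_i(d)=d!\,[x^d]e^{V_i},\qquad B_i(d)=(d-1)!\,[x^{d-1}]\beta_ie^{V_i},\qquad C_i(d)=d!\,[x^d]\eta_ie^{V_i}.$$
Let $\Pi_\pm(d)=\prod_i\bigl(A_i(d)\pm\sqrt d\,B_i(d)\bigr)$ for $d\geq1$, and $\Pi_\pm(0)=1$. Finally, put
$$Z_0=\sum_{d\ge0}\frac{\Pi_+(d)+\Pi_-(d)}{2\,d!},\qquad 
Z_1=\sum_{d\ge0}\sqrt d\;\frac{\Pi_+(d)-\Pi_-(d)}{2\,d!},\qquad 
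Z_2=\sum_{d\ge0}\frac{\prod_iC_i(d)}{d!}.$$

**Theorem 3.** *The number $s_g(\Lambda)$ is the coefficient of $p_\Lambda$ in $Z_1/Z_0$ if $n$ is even, and in $Z_2/Z_0$ if $n$ is odd.*

Now fix $g$ and partitions $\rho_1,\dots,\rho_k$, possibly empty, with all parts at least $2$. Let $s_g(m)$ be the $s$-number for the profiles $\rho_i$, completed by ones, together with $m$ simple branch points. The degree $n$ is determined by (1), and $s_g(m)=0$ if it is too small. Let $F_g^{\rm even}(q)$ and $F_g^{\rm odd}(q)$ be the parts of $\sum_m s_g(m)q^m/m!$ corresponding to even and odd $n$.

**Theorem 4.** *The series $F_g^{\rm even}$ and $F_g^{\rm odd}\cosh q$ are polynomials in $q$ and $\tanh q$ with rational coefficients. Moreover:*

- *$F_g^{\rm even}\ne0$ if and only if every odd part of each $\rho_i$ has even multiplicity;*
- *$F_g^{\rm odd}\ne0$ if and only if each $\rho_i$ has at most one odd part of odd multiplicity.*

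**Example 1.7.** If all branch points are simple, then
$$F_1^{\rm even}=\frac18\,\frac d{dq}\bigl(q^2-q\tanh q\bigr)=\frac{q^3}{3!}-12\,\frac{q^5}{5!}+\cdots,\qquad 
F_1^{\rm odd}=\frac{q\tanh q-q^2}{8\cosh q}.$$
The first term of $F_1^{\rm even}$ counts the Weierstrass function.

Let $m_{i,e}$ be the multiplicity of $e$ in $\rho_i$, and put
$$r=\sum_{i,\ e\text{ even}}m_{i,e},\qquad 
\ell=\sum_{i,\ e\text{ odd}}\lfloor m_{i,e}/2\rfloor,\qquad 
\alpha=\prod_{i,\ e\text{ even}}m_{i,e}!\prod_{i,\ e\text{ odd}}\lfloor m_{i,e}/2\rfloor!.$$

**Theorem 5.** *Fix a parity of $n$ for which the series of Theorem 4 is nonzero. As $m\to\infty$ with this parity of $n$,*
$$|s_g(m)|\sim\frac{2\,m^{g+r+\ell}}{8^g\,g!\;2^\ell\,\alpha}\;m!\left(\frac2\pi\right)^{m+r+1}.$$

**Corollary 6.** *Suppose in addition that the $\rho_i$ are unmixed. There is a constant $\kappa$ such that, for all large $m$ of this parity and every position of the branch points, the number $\mathcal N$ of normalized real functions with one pole and the given profiles satisfies*
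$$|s_g(m)|\le\mathcal N\le m^\kappa|s_g(m)|.$$
*Both $\ln\mathcal N$ and the logarithm of the complex Hurwitz number are equivalent to $m\ln m$.*

**Remark 1.8.** Two parts of the general problem of [9] are not settled here. We do not obtain invariants for a prescribed profile at infinity with several parts. Also, if some $\Lambda_i$ has two different even parts, our count involves the additional types of Definition 1.4. It is then not a lower bound for the type $\Lambda$ alone, and in genus $0$ it differs in general from the count of [9].

**Plan of the paper.** Section 2 encodes real coverings by diagrams and compares coverings with one pole to dividing ones. Section 3 sums over the possible real components and obtains a product of $2\times2$ matrices. In Section 4 we show that these matrices commute after summation over all gluings, which proves Theorems 1–3. Section 5 proves the remaining statements.

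## 2. Diagrams of real coverings

Number the branch points so that $w_1<\dots<w_k$. Choose vertical lines $L_0,\dots,L_k$ with $w_i$ between $L_{i-1}$ and $L_i$. A covering is determined by its part between $L_0$ and $L_k$.

A component of the preimage of the strip containing $w_i$ is a *piece of level $i$*. It is a disc on which $f=w_i+z^e$ for some $e$. Its boundary consists of $e$ *left banks* over $L_{i-1}$ and $e$ *right banks* over $L_i$.

On a piece preserved by $c$, we can take $c(z)=\bar z$ and $f=w_i\pm z^e$. Exactly two of its banks are preserved by $c$, namely those meeting the real axis.

A *node* is one of the following:

- a pair of conjugate pieces;
- the pieces met by an oval or by a line, glued along their invariant banks.

A *leg* of a node is a pair of distinct conjugate banks. Mark each right leg of level $i$ by $u_i$ and each left leg by $v_i$, and put $x_i=u_iv_i$. The local forms above give the following monomials.

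| Points of order $e$ over $w_i$ | Legs |
|---|---|
| conjugate pair | $x_i^e$ |
| real point, $e$ odd | $x_i^{(e-1)/2}$ |
| real minimum | $v_i\,x_i^{e/2-1}$ |
| real maximum | $u_i\,x_i^{e/2-1}$ |

A *framing* of a node is a choice of one of its two pieces, or of an orientation of its real component. Lines are always oriented so that $f\to+\infty$ in the positive direction. A framing selects a *positive half* of the node: the chosen piece, or the half to the left of the real component. Every leg has exactly one bank in the positive half.

A framed conjugate pair of order $e$ has $e$ automorphisms. A framed real node is described by its *shape* and by the orders of its points. The shape is the sequence of levels that it visits, a walk with steps $\pm1$. The orders are even at the turning points of the walk and odd at the other points, which we call *crossings*.

The shape of an oval is a closed walk in $\{1,\dots,k\}$, up to cyclic shift. The shape of a line begins at $0$ or $k+1$, ends at $k+1$, and otherwise stays in $\{1,\dots,k\}$. Here $0$ and $k+1$ stand for $-\infty$ and $+\infty$. All such data occur. An oriented real piece has no nontrivial automorphisms, so the automorphisms of a framed real node are the cyclic shifts preserving its shape and orders.

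**Definition 2.1.** A *diagram* is a finite collection of framed nodes, at most one of them a line, with a bijection between the right legs of level $i$ and the left legs of level $i+1$ for every $1\le i<k$. We regard it as a graph whose vertices are the nodes and whose edges are the matched pairs of legs.

Let $T$ be a set of edges of a diagram $D$. For each edge outside $T$, glue positive bank to positive bank and negative to negative. For each edge in $T$, glue positive to negative. The result is a real covering $f_{D,T}$. Its seams are the edges of $D$, and twisting a seam changes whether it belongs to $T$.

A conjugate pair, an oval node and a line node have Euler characteristics $2$, $0$ and $1$. Therefore
$$\chi=2\,\#\{\text{conjugate pairs}\}+\#\{\text{lines}\}-2\,\#\{\text{edges}\}. \tag{2}$$

**Proposition 2.2.** *Let $D$ run over the connected diagrams with a line.*

1. *The map $(D,T)\mapsto f_{D,T}$ is a bijection onto the normalized coverings with a framing of every node other than the line.*
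2. *The map $D\mapsto f_{D,\varnothing}$ is a bijection onto the normalized dividing coverings.*

*Neither these diagrams nor the normalized coverings have nontrivial automorphisms.*

**Proof.** Cutting a framed covering along its seams is inverse to the gluing above. The line node is connected and invariant under $c$, so the covering is connected exactly when the diagram is. This proves the first assertion.

For $T=\varnothing$, the positive halves and the negative halves form two disjoint open parts of $C\setminus\mathbb RC$. Conversely, in a dividing covering the half to the left of the line defines a framing with $T=\varnothing$. By connectedness it is the only one.

An automorphism of a normalized covering preserves the positive end of the line, on which $f$ is injective. It fixes this end pointwise, hence is the identity. ◇

The next lemma adapts the classical construction of a one-face embedding of a graph by twisting edges [4]. A related correspondence between oriented maps and weighted one-face non-oriented maps appears in [2].

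**Lemma 2.3.** *Let $D$ be a connected diagram with a line and $N$ other nodes, $o$ of which are ovals. Suppose that $\chi=1-2g$. Then $D$ has first Betti number $g-o$, and all the coverings $f_{D,T}$ have the same value of $\nu$, namely*
$$\nu(D)=2^{-N}\,\#\{T: f_{D,T}\text{ has one pole}\}.$$
*We have $1\le\nu(D)\le2^{g-o}$, and $\nu(D)=1$ if $g-o\le1$.*

**Proof.** By (2), there are $N+g-o$ edges. This gives the Betti number, the formula for $\nu(D)$ and the upper bound.

Restrict the covering to the rectangle between $L_0$ and $L_k$ given by $|\operatorname{Im}w|\le1$. The boundary circles of the restricted surface correspond to the poles. The quotient of this boundary by $c$ consists of one arc, corresponding to the real pole, and of one circle for each conjugate pair of poles. So there is one pole exactly when this quotient is connected.

Follow the quotient as the edges are glued one at a time. Initially the line node gives an arc, every other node gives a circle, and the legs are disjoint segments on them. Gluing an edge deletes two segments and joins their ends in one of two ways, which are exchanged by the twist. If the segments lie on different components, both ways merge these components. If they lie on the same component, exactly one way keeps it connected.

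First glue the $N$ edges of a spanning tree. All $2^N$ choices give a single arc. For each further edge, one choice keeps it a single arc. Hence $\nu(D)\ge1$. If at most one edge remains after the tree, we have listed all the possibilities. ◇

**Corollary 2.4.** *For fixed $w_1,\dots,w_k$, the sums in Theorems 1 and 2 are equal.*

**Proof.** The numbers $\varepsilon$ and $\mu_\Lambda$ of $f_{D,T}$ depend only on $D$. If $\mu_\Lambda\neq0$, there are $l(\Lambda_i)$ points over $w_i$, so $\chi=1-2g$. A normalized covering has $2^N$ pairwise non-isomorphic framings. The sum in Theorem 1 is therefore
$$\sum_D\frac{\varepsilon(D)\mu_\Lambda(D)}{\nu(D)}\;2^{-N}\#\{T:f_{D,T}\text{ has one pole}\}=\sum_D\varepsilon(D)\mu_\Lambda(D).$$
By Proposition 2.2, this is the sum in Theorem 2. ◇

## 3. Lines and ovals

Give a framed real node the weight $\varepsilon\prod p_{i,e}$, the product being over its real points above the $w_i$. Multiply this weight by the monomial recording the legs, and divide by the number of automorphisms. Denote the sums of the resulting terms by $O$ for ovals, by $R$ for lines coming from $+\infty$, and by $S$ for lines coming from $-\infty$. These two kinds of lines occur in even and odd degree respectively.

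Put $\theta_i(x)=\sum_{e\text{ odd}}p_{i,e}^2x^{e-1}$. The definition of $t_{i,e}$ says precisely that
$$V_i'(x)=\theta_i(x)+x\beta_i(x)^2. \tag{3}$$
In what follows, a function with index $i$ is evaluated at $x_i$.

We first sum over the orders, keeping the shape fixed. The cancellation is of the same kind as the one used for trees in [9].

**Lemma 3.1.** *For commuting variables $y_e$,*
$$\sum_{e_1,\dots,e_j}(-1)^{\operatorname{inv}(e_1,\dots,e_j)}y_{e_1}\cdots y_{e_j}
=\Bigl(\sum_e y_e^2\Bigr)^{\lfloor j/2\rfloor}\Bigl(\sum_e y_e\Bigr)^{j-2\lfloor j/2\rfloor}.$$
*For even $j$, the sum is unchanged if we keep only the words in which every letter occurs an even number of times.*

**Proof.** Interchanging the letters in the first pair $(e_{2a-1},e_{2a})$ with unequal entries is a sign-reversing involution. The words with no such pair have an even number of inversions and give the right-hand side. For even $j$, the right-hand side contains only monomials with even exponents, which proves the last assertion. ◇

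Apply the lemma to the crossings of level $i$, with $y_e=p_{i,e}x_i^{(e-1)/2}$ for odd $e$. Ascending and descending crossings of a level alternate. Hence the sum over the orders gives a shape the following factors:

- $v_i\beta_i$ for each minimum of level $i$;
- $-u_i\beta_i$ for each maximum of level $i$;
- $\theta_i$ for each descending crossing of level $i$.

An oval has the additional factor $-1$. A line coming from $-\infty$ crosses every level an odd number of times and has the additional factor $\prod_i\eta_i$.

**Proposition 3.2.** *We have*
$$\begin{pmatrix}e^O\\ Re^O\end{pmatrix}=M_k\cdots M_1\begin{pmatrix}1\\0\end{pmatrix},\qquad 
M_i=\begin{pmatrix}1&u_i\beta_i\\ v_i\beta_i&V_i'\end{pmatrix},\qquad\text{and}\qquad Se^O=\prod_{i=1}^k\eta_i.$$

The proof uses the expansion of walks into continued fractions [6]. The cancellation of denominators by cycles of weight $-1$ is familiar from the theory of heaps [14].

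**Proof.** Let $R_i$ be the sum, with the three factors listed above, over the walks that descend from level $i+1$ and stop at their first return to it. The two endpoints carry no factor. Then $R_0=0$ and $R_k=R$.

Such a walk may turn at once at level $i$. Otherwise it crosses this level, makes one or more excursions below it, separated by maxima of level $i$, and crosses back. Putting $\Delta_i=1+u_i\beta_iR_{i-1}$, we obtain
$$R_i=v_i\beta_i+\frac{\theta_iR_{i-1}}{\Delta_i}.$$

An oval with highest level $i$ is a cyclic sequence of maxima of level $i$ separated by excursions. These ovals contribute
$$-\sum_{j\ge1}\frac{(-u_i\beta_iR_{i-1})^j}{j}=\log\Delta_i.$$
Thus $e^O=\Delta_1\cdots\Delta_k$.

Put $G_i=\Delta_1\cdots\Delta_i$ and $H_i=R_iG_i$. Then $G_0=1$, $H_0=0$, and
$$G_i=G_{i-1}+u_i\beta_iH_{i-1},\qquad H_i=v_i\beta_iG_{i-1}+(\theta_i+x_i\beta_i^2)H_{i-1}.$$
Together with (3), this proves the first formula.

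Finally, take a line coming from $-\infty$. Between its first arrival at level $i$ and its first crossing of this level, it has a sequence of maxima of level $i$, each followed by an excursion. Hence $S=\prod_i(\eta_i/\Delta_i)$. ◇

## 4. Proof of the invariance theorem

The weight of a diagram is the product of the signs of its real nodes and of the factors $p_{i,e}$, $t_{i,e}$ of Definition 1.4, divided by the number of its automorphisms. Framed conjugate pairs have the generating series $V=\sum_iV_i(x_i)$. Collections of framed nodes without a line therefore have the series $e^{V+O}$.

Define an operation, linear over the variables $p_{i,e}$, by
$$\Bigl\langle\prod_{i=1}^ku_i^{a_i}v_i^{b_i}\Bigr\rangle=\prod_{i=1}^{k-1}\delta_{a_i,b_{i+1}}\,a_i!.$$
It counts the ways of matching the legs. Thus $\langle e^{V+O}\rangle$ enumerates the diagrams without a line, and $\langle(R+S)e^{V+O}\rangle$ those with a line. Only finitely many diagrams contribute to each monomial in the $p_{i,e}$.

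A diagram with a line is, in a unique way, the union of a connected diagram with a line and a diagram without a line. By Proposition 2.2, the sum in Theorem 2 is the coefficient of $p_\Lambda$ in
$$\frac{\langle Re^{V+O}\rangle+\langle Se^{V+O}\rangle}{\langle e^{V+O}\rangle}. \tag{4}$$

**Proposition 4.1.** *We have $\langle e^{V+O}\rangle=Z_0$, $\langle Re^{V+O}\rangle=Z_1$ and $\langle Se^{V+O}\rangle=Z_2$.*

**Proof.** By Proposition 3.2, $Se^{V+O}=\prod_i\eta_ie^{V_i}$. The bracket retains only the terms $\prod_ix_i^d$ and multiplies them by $d!^{\,k-1}$. This gives $Z_2$.

For the other two series, use the identity $[x^{d-1}]V_i'e^{V_i}=d\,[x^d]e^{V_i}$. It gives
$$e^{V_i}M_i=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\sum_{d\ge1}
\begin{pmatrix}u_i^d&0\\0&u_i^{d-1}\end{pmatrix}
\begin{pmatrix}A_i(d)&B_i(d)\\ dB_i(d)&A_i(d)\end{pmatrix}
\begin{pmatrix}\dfrac{v_i^d}{d!}&0\\0&\dfrac{v_i^{d-1}}{(d-1)!}\end{pmatrix}.$$
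Regard the first summand as the term $d=0$. When we multiply these expressions and apply the bracket, the index $d$ must be the same in all the factors. The two diagonal matrices between consecutive factors then give the identity. Therefore
$$\begin{pmatrix}\langle e^{V+O}\rangle\\ \langle Re^{V+O}\rangle\end{pmatrix}
=\begin{pmatrix}1\\0\end{pmatrix}+\sum_{d\ge1}\frac1{d!}\prod_{i}\bigl(A_i(d)+B_i(d)J_d\bigr)\begin{pmatrix}1\\0\end{pmatrix},
\qquad J_d=\begin{pmatrix}0&1\\d&0\end{pmatrix}.$$
The factors commute, being polynomials in $J_d$. Since $J_d^2=d$, their product is
$$\frac{\Pi_+(d)+\Pi_-(d)}2+\frac{\Pi_+(d)-\Pi_-(d)}{2\sqrt d}\,J_d.$$
The proposition follows. ◇

**Proof of Theorems 1, 2 and 3.** The series (4) equals $(Z_1+Z_2)/Z_0$. This expression is symmetric under permutations of the $k$ families of variables $(p_{i,e})_{e\geq1}$. So the sum in Theorem 2 does not depend on the positions of the branch points or on their order. It is an integer, and by Corollary 2.4 it equals the sum in Theorem 1.

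The series $Z_0$ and $Z_1$ involve only even $n$, and $Z_2$ only odd $n$. This proves Theorem 3. The lower bound in Theorem 1 follows from $|\varepsilon/\nu|\le1$. ◇

## 5. Generating series

Insert a factor $z^d$ in the $d$th terms of $Z_0,Z_1,Z_2$ and put $p_{i,1}=1$. Since $d!\,[x^d]x^je^x=d(d-1)\cdots(d-j+1)$, the coefficients of $A_i,B_i,C_i$ become polynomials in $d$.

For the $j$th additional simple branch point, set $p_2=q_j$ and $p_e=0$ for $e\geq3$, and work modulo $q_j^2$. Then $A=C=1$ and $B=q_j$, so $\Pi_\pm$ is multiplied by $e^{\pm q_j\sqrt d}$. The result depends only on $q=\sum q_j$, and the coefficient of $q_1\cdots q_m$ is that of $q^m/m!$. Consequently, all numbers of simple points are accounted for by
$$Z_0=\frac12\sum_{d\geq0}\frac{z^d}{d!}\sum_\pm\Pi_\pm(d)e^{\pm q\sqrt d},\qquad Z_1=\partial_qZ_0,$$
with $Z_2$ unchanged.

The coefficients of $e^{-z}Z_0$ and $e^{-z}Z_2$, as series in $q$ and the $p_{i,e}$, are polynomials in $z$. We may thus substitute
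$$q\mapsto\hbar^{1/2}q,\qquad p_{i,e}\mapsto\hbar^{(e-1)/2}p_{i,e},\qquad z=\hbar^{-1}.$$
Call the resulting series $Y_0$ and $Y_2$. By the Riemann–Hurwitz formula, a covering receives the factor $\hbar^{-\chi/2}$ in even degree and $\hbar^{(1-\chi)/2}$ in odd degree. Theorem 3 becomes
$$F_g^{\rm even}=[\hbar^gp_\rho]\;\partial_q\log Y_0,\qquad F_g^{\rm odd}=[\hbar^gp_\rho]\;Y_2/Y_0, \tag{5}$$
where $p_\rho=\prod_i\prod_{e\in\rho_i}p_{i,e}$.

Call *basic* the variables $\hbar$, $p_{i,e}$ for even $e$, and $p_{i,e}^2$ for odd $e\ge3$. Let $U$ be the series obtained from $e^{-z}\sum_d z^d\prod_iA_i(d)/d!$ by the same substitution. It does not depend on $q$.

**Lemma 5.1.** *We have $Y_0=Ue^{a}\cosh(q+b)$, where $a$ and $b$ are power series in the basic variables, with coefficients in $\mathbb Q[q]$ and without constant term. The linear part of $b$ is*
$$-\frac q8\,\hbar+\sum_{i,\ e\text{ even}}p_{i,e}+\frac q2\sum_{i,\ e\ge3\text{ odd}}p_{i,e}^2.$$

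**Proof.** Put $y=\hbar d$. For a polynomial $P(y)$, the formula for the moments of the Poisson distribution gives
$$e^{-z}\sum_d\frac{z^d}{d!}P(\hbar d)=\mathcal E[P],\qquad 
\mathcal E[P]:=\exp\Bigl(\sum_{j\ge2}\frac{\hbar^{j-1}}{j!}\partial_y^j\Bigr)P\,\Big|_{y=1}.$$
As a series in $\hbar$, the right-hand side makes sense for any function analytic at $y=1$. Hence $U=\mathcal E[\prod_iA_i]$ and
$$Y_0=\tfrac12\bigl(W_+e^q+W_-e^{-q}\bigr),\qquad W_\pm=\mathcal E[\Pi_\pm\phi_\pm],\qquad \phi_\pm=e^{\pm q(\sqrt y-1)}.$$
The coefficient in $W_\pm$ of a monomial in the $p_{i,e}$ is a Laurent series in $\hbar$ over $\mathbb Q[q]$. The variables $p_{i,e}$ with odd $e$ occur in $W_\pm$ and $U$ only through their squares.

The series $U$ comes from $\langle e^V\rangle$, which counts the diagrams without real nodes. So $Y_0/U$ counts the diagrams without a line in which every component contains an oval. Such a component has at least as many edges as conjugate pairs, so $\chi\le0$ by (2). Thus $Y_0/U$ contains no negative powers of $\hbar$.

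Since $e^q$ and $e^{-q}$ are linearly independent over $\mathbb Q[q]$, the series $W_\pm/U$ contain no negative powers of $\hbar$ either. They are therefore power series in the basic variables, with constant term $1$. Define $a$ and $b$ by $W_\pm/U=e^{a\pm b}$.

It remains to find the linear terms of $W_\pm/U$.

- The coefficient of $\hbar$ is $\phi_\pm''(1)/2=(q^2\mp q)/8$.
- For even $e$, the coefficient of $p_{i,e}$ in $\Pi_\pm$ is $\pm y^{(e-1)/2}+O(\hbar)$. It contributes $\pm1$.
- For odd $e$, the coefficient of $p_{i,e}^2$ in $A_i$ is $P/\hbar$, where $P=y(y-\hbar)\cdots(y-(e-1)\hbar)/e$. It contributes the value at $\hbar=0$ of
$$\hbar^{-1}\bigl(\mathcal E[P\phi_\pm]-\mathcal E[P]\,\mathcal E[\phi_\pm]\bigr).$$
This value is $P'(1)\phi_\pm'(1)\big|_{\hbar=0}=\pm q/2$.

Taking half the difference of the two signs gives the linear part of $b$. ◇

**Proof of Theorem 4.** By Lemma 5.1,
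$$\partial_q\log Y_0=\partial_qa+(1+\partial_qb)\tanh(q+b),\qquad 
\frac{Y_2}{Y_0}=\frac{Y_2}{U}\cdot\frac{e^{-a}}{\cosh(q+b)}. \tag{6}$$
The first expression is a series in the basic variables.

The factor $Y_2/U$ is independent of $q$. It has no negative powers of $\hbar$, since it is the product of $Y_2/Y_0$ and $Y_0/U$. Each $C_i$ is linear in $\eta_i$, so
$$Y_2/U=\sum_{e_1,\dots,e_k\text{ odd}}p_{1,e_1}\cdots p_{k,e_k}\,\Gamma_{e_1,\dots,e_k},$$
where $p_{i,1}=1$ and each $\Gamma$ is a series in the basic variables. The constant term of $\Gamma$ is the value of $\prod_iy^{(e_i-1)/2}$ at $y=1$, that is, $1$. In view of (5), the two conditions of the theorem are necessary.

Suppose that the relevant condition holds. Remove from $\hbar^gp_\rho$ the unpaired variables of odd order, if there are any. What remains is a monomial of degree $h=g+r+\ell$ in the basic variables. Let $\psi=\tanh q$ in the even case and $\psi=1/\cosh q$ in the odd case. Expanding (6) in powers of $b$ gives
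$$F_g=Q(q)+\sum_{j=0}^{h}Q_j(q)\,\psi^{(j)}(q),$$
with $Q,Q_j\in\mathbb Q[q]$ and with $Q=0$ in the odd case. This proves the polynomiality.

Only the linear part of $b$ contributes to $Q_h$, through the term $b^h/h!$. Hence
$$Q_h=\frac{(-q/8)^g\,(q/2)^\ell}{g!\,\alpha}. \tag{7}$$
It follows that $F_g$ has poles of order exactly $h+1$ at $q=\pm i\pi/2$. In particular, it is nonzero. ◇

**Proof of Theorem 5.** The poles $\pm i\pi/2$ are the only singularities of $F_g$ in the disc $|q|<3\pi/2$. At these points $\psi$ has simple poles with residues of modulus $1$. Each of them contributes to $[q^m]F_g$ a term of modulus asymptotic to
$$|Q_h(i\pi/2)|\;m^h\,(2/\pi)^{m+h+1}.$$
By (1), the function $F_g$ is even or odd, so the two contributions are equal for $m$ of the relevant parity. It remains to substitute (7) and multiply by $m!$. ◇

**Proof of Corollary 6.** The lower bound is Theorem 1. By Proposition 2.2 and Lemma 2.3, we have $\mathcal N=\sum_D\nu(D)$, which is at most $2^g$ times the number of connected diagrams with a line and the given profiles. We bound this number, with constants depending only on $g$ and the $\rho_i$.

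There are at most $g+1$ real nodes, and they are determined by the sequences of their critical points. Cut these sequences at the critical points belonging to the $\rho_i$, and once more on each oval. We obtain a bounded number of alternating sequences, in which each of the $m$ simple levels occurs once. The number of alternating permutations of length $j$ is $O(j!\,(2/\pi)^j)$. So there are at most $m^{O(1)}m!\,(2/\pi)^m$ choices for the real nodes.

Now erase the conjugate pairs of order $1$, each of which has one left and one right leg. A bounded number of nodes remain, with $O(m)$ legs in total. Since the Betti number is at most $g$, only a bounded number of pairs of these legs are joined, directly or through erased nodes. Every other leg is continued in a unique way to the first or the last level. This gives $m^{O(1)}$ diagrams for each choice of real nodes. The upper bound follows from Theorem 5.

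Finally, a normalized real covering is determined by the complex covering together with the sheet containing the positive end of the line. Connected complex coverings with a marked sheet are counted by transitive tuples of monodromy permutations, divided by $(n-1)!$. Their number is thus at most $n^{2m+O(1)}/(n-1)!$, where $n=m+O(1)$. This bound and $|s_g(m)|$ both have logarithm equivalent to $m\ln m$. ◇
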